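\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\dm}{\partial M}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[]{Boundary Symmetries of Einstein Manifolds \\ and the Mean Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We examine Anderson's assertion that, on a compact Einstein manifold with $\pi_1(M,\dm)=0$, every Killing field of the boundary which preserves the mean curvature extends to a Killing field of $M$. The assertion is false. One half of $S^2\times S^2$ is a counterexample, and there are Ricci-flat counterexamples with convex boundary in every dimension at least four. We give short proofs that it is true in dimensions two and three, and true in all dimensions when the mean curvature is positive and large compared with the curvature of $M$.
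\end{abstract}

\maketitle

\section{Introduction.}

Let $M^{n+1}$ be a compact connected manifold with non-empty boundary, and let $g$ be a Riemannian metric on $M$ satisfying
\begin{equation}\label{e1.1}
Ric_g=\lambda g
\end{equation}
for a constant $\lambda$. Throughout, $g$ is $C^{m,\alpha}$ up to the boundary, with $m\ge5$. Write $\gamma$ for the metric induced on $\dm$, $N$ for the outward unit normal, $A=\nabla N$ for the second fundamental form and $H=\tr A$ for the mean curvature. The question addressed here is when a Killing field $X$ of $(\dm,\gamma)$ is the restriction of a Killing field of $(M,g)$.

If it is, the extension is tangent to $\dm$, so its flow preserves $A$. Hence
\begin{equation}\label{e1.2}
\cL_XA=0
\end{equation}
is a necessary condition, and so is its trace $X(H)=0$. There are also topological obstructions, which are excluded by assuming
\begin{equation}\label{e1.3}
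\pi_1(M,\dm)=0,
\end{equation}
i.e.~that $\dm$ is connected and $\pi_1(\dm)\to\pi_1(M)$ is onto. The main theorem of Anderson \cite[Theorem 1.1]{An1} is the following statement.

\medskip
\noindent $(*)$ \emph{Under the assumption \eqref{e1.3}, each Killing field $X$ of $(\dm,\gamma)$ with $X(H)=0$ has a unique extension to a Killing field of $(M,g)$.}
\medskip

No proof of $(*)$ in this generality is possible, because the statement is false.

\begin{example}\label{ex1.1}
For $k\ge2$, consider the domain
$$M=\{(p,q)\in S^k\times S^k:\ \langle p,q\rangle\ge0\}$$
in the product of two unit spheres, so that $Ric_g=(k-1)g$. Projection to $p$ makes $M$ a bundle of closed hemispheres over $S^k$. Thus $M$ is simply connected, $\dm$ is connected, and \eqref{e1.3} holds. The boundary is the set of orthonormal pairs. The diagonal action of $SO(k+1)$ on $M$ is transitive on it, so $H$ is constant.

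The maps
$$\phi_\theta(p,q)=(p\cos\theta+q\sin\theta,\ q\cos\theta-p\sin\theta)$$
are orthogonal transformations of ${\mathbb R}^{2k+2}$ preserving $\dm$. Their generator $X=(q,-p)$ is therefore a Killing field of $\gamma$, and $X(H)=0$. On the other hand $N=-(q,p)/\sqrt2$, so on a vector $(u,v)$ tangent to $\dm$,
$$A((u,v),(u,v))=-\sqrt2\,\langle u,v\rangle .$$
This form is non-zero, as one sees by taking $u=v$ orthogonal to $p$ and $q$. Since $\phi_{\pi/2}$ sends $(u,v)$ to $(v,-u)$, we have $\phi_{\pi/2}^*A=-A$. Thus \eqref{e1.2} fails, and $X$ does not extend.
\end{example}

The hypersurface in this example is well known. Urbano \cite[\S3.2]{U} computes its second fundamental form and, for $k=2$, points out that it has isometries not induced by those of $S^2\times S^2$. We add only the observation that it bounds a domain contradicting $(*)$.

The purpose of the rest of the paper is to determine how much of $(*)$ survives. First, the failure is not caused by positive Ricci curvature or by a lack of convexity.

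\begin{theorem}\label{t1.2}
For every $n\ge3$ there is a smooth compact oriented Ricci-flat manifold $M^{n+1}$ satisfying \eqref{e1.3}, with $A\ge0$ and $H$ a positive constant, whose boundary has a Killing field that does not extend to a Killing field of $M$. For $n=3$, one may take $M$ simply connected and $A>0$.
\end{theorem}

In the remaining dimensions the statement holds exactly as given.

\begin{theorem}\label{t1.3}
The statement $(*)$ is true if $n\le2$.
\end{theorem}

Thus $(*)$ holds in dimension $n+1$ if and only if $n+1\le3$. In arbitrary dimension we prove its conclusion under a curvature hypothesis, without using \eqref{e1.3}.

\begin{theorem}\label{t1.4}
There is a constant $c_n>0$, depending only on $n$, with the following property. Suppose $(M^{n+1},g)$ satisfies \eqref{e1.1}, $H>0$, and
\begin{equation}\label{e1.4}
\max_M|Rm|\le c_n\min_{\dm}H^2 .
\end{equation}
Then each Killing field $X$ of $(\dm,\gamma)$ with $X(H)=0$ has a unique extension to a Killing field of $(M,g)$.
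\end{theorem}

By Theorem \ref{t1.2}, the bound \eqref{e1.4} cannot be omitted. Neither can the condition $X(H)=0$, as is shown by the flat solid tori $S^1\times\Omega$ of \cite[\S1]{An1}, with $\Omega\subset{\mathbb R}^2$ strictly convex and not a disc.

\medskip

The closest earlier work is that of Delay \cite{D}. By a bifurcation argument in dimension nine, he disproves the analogue of $(*)$ for conformally compact metrics, \cite[Theorem 5.4]{An1}, and indicates a step of its proof which does not apply in general. We do not know of an earlier counterexample to $(*)$ itself. Theorem \ref{t1.2} also contradicts the extension theorem for convex boundaries stated in \cite{An2}. The rigidity statement for round boundaries deduced from $(*)$ in \cite[Corollary 1.2]{An1} is false as well, cf.~Proposition \ref{p3.4}.

Our examples do not conflict with the criterion that \eqref{e1.2} and \eqref{e1.3} together are sufficient, which rests on unique continuation, cf.~\cite{AH} and \cite[Proposition 2.5]{An1}. What fails is the passage from $X(H)=0$ to \eqref{e1.2}. Neither this criterion nor any other result of \cite{An1} is used in the proofs below.

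For Theorem \ref{t1.2} we perturb the Eguchi--Hanson metric \cite{EH} through $SO(3)$-invariant Ricci-flat metrics, until two of the three axes of some orbit have equal length. That orbit gains a symmetry which its second fundamental form does not share. Theorem \ref{t1.3} is essentially classical. It combines Kostant's description of Killing fields \cite{Kos} with a form of the Hopf differential argument used by Lawson and Tribuzy \cite{LT}. For Theorem \ref{t1.4} we extend $X$ in Bianchi gauge, as in \cite{An1}, and apply to $\cL_Xg$ the two Bochner formulas of Koiso \cite{Koi}. The new point is that in a suitable combination of them the boundary terms involve $A$ only through $H$.

\medskip

The paper is arranged as follows. Section 2 collects the basic facts on Killing fields and treats constant curvature. Section 3 constructs the invariant Einstein metrics, and Section 4 derives the Bochner inequality. The three theorems are proved in Section 5, which ends by locating the error in the argument for $(*)$.

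\section{Killing Fields and the Second Fundamental Form}

Tensors at $\dm$ are written in an orthonormal frame with $e_0=N$. Latin indices run from $1$ to $n$, Greek indices from $0$ to $n$, and repeated indices are summed. Our convention is $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$.

Let $X$ be a vector field on $M$ and put $h=\cL_Xg$. The Lie derivative of the connection, $(\cL_X\nabla)(Y,Z)=\nabla^2_{Y,Z}X+R(X,Y)Z$, satisfies
\begin{equation}\label{e2.1}
2\langle(\cL_X\nabla)(e_\mu,e_\nu),e_\kappa\rangle=\nabla_\mu h_{\nu\kappa}+\nabla_\nu h_{\mu\kappa}-\nabla_\kappa h_{\mu\nu}.
\end{equation}
Suppose $X$ is tangent to $\dm$. Then $\cL_XA$ is the variation of $A$ in the direction $h$. We have $A(Y,Z)=-N^\flat(\nabla_YZ)$, and the unit conormal $N^\flat$ has variation $\frac12h_{00}N^\flat$. Hence
\begin{equation}\label{e2.2}
2(\cL_XA)_{ij}=\nabla_0h_{ij}-\nabla_ih_{j0}-\nabla_jh_{i0}+h_{00}A_{ij}.
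\end{equation}

Following \cite{Kos}, define a connection on $TM\oplus{\mathfrak{so}}(TM)$ by
$$D_Y(V,\Omega)=(\nabla_YV-\Omega Y,\ \nabla_Y\Omega-R(Y,V)).$$
By \eqref{e2.1}, its parallel sections are exactly the pairs $(V,\nabla V)$ with $V$ a Killing field.

\begin{lemma}\label{l2.1}
A Killing field of $(M,g)$ which vanishes on $\dm$ is zero.
\end{lemma}

\noindent{\bf Proof:} Let $V$ be such a field. At a boundary point, $\nabla V$ is skew-symmetric and annihilates a hyperplane, so it is zero. The parallel section $(V,\nabla V)$ thus vanishes at one point, and hence everywhere. \qed

\begin{proposition}\label{p2.2}
Suppose $g$ has constant curvature and \eqref{e1.3} holds. Then a Killing field $X$ of $(\dm,\gamma)$ with $\cL_XA=0$ extends to a Killing field of $(M,g)$.
\end{proposition}

\noindent{\bf Proof:} In a geodesic collar, $g=dt^2+g_t$ with $g_t=\gamma-2tA+O(t^2)$. Extend $X$ to the collar so that it is independent of $t$. Then $h=\cL_Xg_t=O(t^2)$, so $h$ and $\nabla h$ vanish at $\dm$. By \eqref{e2.1}, $(X,\nabla X)$ restricts to a $D$-parallel section along $\dm$.

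A space form has $(n+1)(n+2)/2$ independent local Killing fields, and this is the rank of the bundle. Thus $D$ is flat. The value of our section at a point of $\dm$ is fixed by parallel transport around loops in $\dm$, and so, by \eqref{e1.3}, around all loops in $M$. It therefore extends to a parallel section over $M$. This agrees with $(X,\nabla X)$ on all of $\dm$, since $\dm$ is connected. \qed

\begin{lemma}\label{l2.3}
Let $X$ be a Killing field on a closed connected surface, and let $A$ be a symmetric form satisfying the Codazzi equation $\nabla_iA_{jk}=\nabla_jA_{ik}$. If $X(\tr A)=0$, then $\cL_XA=0$.
\end{lemma}

\noindent{\bf Proof:} We may assume $X\not\equiv0$. The form $B=\cL_XA$ is Codazzi and trace-free, hence also divergence-free. Set $\beta=B(X,\cdot)$. In a local orthonormal frame, $\nabla_1X=\mu e_2$ and $\nabla_2X=-\mu e_1$ for some function $\mu$. Consequently
$$\dv\beta=\langle B,\nabla X\rangle=0,\qquad d\beta(e_1,e_2)=\mu\tr B=0.$$
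It follows that $\cL_X\beta$ is both exact and co-closed, so it vanishes. Since $\beta=\cL_X(A(X,\cdot))$,
$$\int|\beta|^2=-\int\langle A(X,\cdot),\cL_X\beta\rangle=0 .$$
A trace-free symmetric $2\times2$ matrix with a non-trivial kernel is zero. So $B=0$ on the dense set where $X\ne0$, and hence everywhere. \qed

\section{Einstein Metrics on Disc Bundles over the 2-Sphere}

Regard $SO(3)$ as the set of oriented orthonormal frames $(e_1,e_2,e_3)$ of ${\mathbb R}^3$, and let
$$\s_1=\langle de_2,e_3\rangle,\quad \s_2=\langle de_3,e_1\rangle,\quad \s_3=\langle de_1,e_2\rangle .$$
These forms are left-invariant, and $d\s_1=-\s_2\wedge\s_3$ cyclically. We consider metrics
\begin{equation}\label{e3.1}
g=(abc)^2d\tau^2+a^2\s_1^2+b^2\s_2^2+c^2\s_3^2
\end{equation}
on the product of an interval with $SO(3)$ or its double cover $S^3$. Here $a,b,c$ are positive functions of $\tau$, and a prime denotes $d/d\tau$.

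\begin{lemma}\label{l3.1}
Suppose that
\begin{equation}\label{e3.2}
(\log a^2)''=a^4-(b^2-c^2)^2-2\lambda(abc)^2
\end{equation}
holds, together with its cyclic permutations. Suppose also that at one end of the interval $g$ extends smoothly over a $2$-sphere, where $abc\to0$. Then $Ric_g=\lambda g$.
\end{lemma}

\noindent{\bf Proof:} Put $dt=abc\,d\tau$. The Ricci tensor is diagonal in the coframe $dt,\s_1,\s_2,\s_3$, since changing the signs of any two of the $\s_i$ is induced by an isometry. In the unit direction dual to $a\s_1$, an orbit has intrinsic Ricci curvature $(a^4-(b^2-c^2)^2)/(2a^2b^2c^2)$. The Ricci curvature of $g$ in this direction is obtained by subtracting $(abc)^{-1}\partial_t(abc\,\partial_t\log a)=(abc)^{-2}(\log a)''$. So \eqref{e3.2} says that $Ric_g-\lambda g=E\,dt^2$ for a function $E(t)$.

The contracted Bianchi identity now reads $\partial_tE+E\,\partial_t\log(abc)=\frac12\partial_tE$, i.e.~$E(abc)^2$ is constant. As $E$ is bounded near the $2$-sphere, $E=0$. \qed

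\medskip

Take $\lambda=0$, and write
$$z=e^{2\tau},\qquad a^2=4ze^{\varphi},\qquad b^2=e^{\psi+u},\qquad c^2=e^{\psi-u}.$$
With $\Theta=z\,d/dz$ and $W=2e^\psi\cosh u-4ze^\varphi$, the system \eqref{e3.2} becomes
\begin{equation}\label{e3.3}
\Theta^2\varphi=4z^2e^{2\varphi}-e^{2\psi}\sinh^2u,\qquad
\Theta^2\psi=ze^\varphi W,\qquad
\Theta^2u=\tfrac12e^\psi W\sinh u .
\end{equation}
One solution, defined for all $\tau<0$, is the Eguchi--Hanson metric:
\begin{equation}\label{e3.4}
a^2=\frac{4z}{1-z^2}=\frac{2}{\sinh2|\tau|},\qquad b^2=c^2=\frac{1+z}{1-z}=\coth|\tau| .
\end{equation}
The next lemma deforms it near the singular orbit. Existence results of this kind are standard, cf.~\cite{EW}, but a direct proof is short.

\begin{lemma}\label{l3.2}
There is $\rho>0$ such that, for $|\e|<1$, the system \eqref{e3.3} has a power series solution on $|z|<\rho$, depending smoothly on $\e$, with
\begin{equation}\label{e3.5}
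(\varphi,\psi,u)=(0,2z,\e z)+O(z^2).
\end{equation}
The corresponding metric $g_\e$ is smooth and Ricci-flat on a neighborhood of the zero section of $TS^2$. At $\e=0$ it is given by \eqref{e3.4}, and there
\begin{equation}\label{e3.6}
\partial_\e\varphi=\partial_\e\psi=0,\qquad \partial_\e u=u_1:=\frac{z(3-z)}{3(1-z)} .
\end{equation}
\end{lemma}

\noindent{\bf Proof:} The system has the form $\Theta^2\varphi=Q_1$, $\Theta^2\psi=2z+Q_2$, $(\Theta^2-1)u=Q_3$, where the $Q_i$ are entire functions of $(z,\varphi,\psi,u)$ with no constant or linear terms. We solve
$$(\varphi,\psi,u)=(0,2z,\e z)+\big(\Theta^{-2}Q_1,\ \Theta^{-2}Q_2,\ (\Theta^2-1)^{-1}Q_3\big)$$
in the Banach algebra of real series $\sum_{j\ge1}f_jz^j$ with norm $\sum|f_j|\rho^j$. When each unknown has norm at most $3\rho$, the $Q_i$ are divisible by $z^2$, have norm $O(\rho^2)$, and have Lipschitz constant $O(\rho)$. On series divisible by $z^2$ the inverse operators have norm at most $1$. For small $\rho$, the contraction principle gives a solution depending smoothly on $\e$.

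The coefficients are determined recursively by \eqref{e3.5}, so the solution is unique. Hence $\e=0$ gives \eqref{e3.4}, and replacing $\e$ by $-\e$ only changes the sign of $u$. This proves the first part of \eqref{e3.6}. The derivative $\partial_\e u$ at $\e=0$ is the unique series $z+O(z^2)$ solving the linearized equation
$$\Theta^2u_1=(1+z^2)(1-z)^{-2}u_1,$$
and substitution shows that it is the function in \eqref{e3.6}.

For smoothness, put $r=e^\tau$ and identify $(r,e_1,e_2,e_3)$ with $(p,v)=(e_1,re_2)\in TS^2\subset{\mathbb R}^6$. Then
$$z=|v|^2,\quad r\,dr=\langle v,dv\rangle,\quad r\s_3=\langle v,dp\rangle,\quad \s_2^2+\s_3^2=|dp|^2,\quad dr^2+r^2\s_1^2=|dv|^2-\langle v,dp\rangle^2$$
are all smooth on $TS^2$. So is
$$g_\e=4e^\varphi(dr^2+r^2\s_1^2)+b^2(\s_2^2+\s_3^2)+4e^\varphi\,\frac{e^{2\psi}-1}{z}\,(r\,dr)^2+\frac{c^2-b^2}{z}\,(r\s_3)^2,$$
and this form is positive definite along $v=0$. It is Ricci-flat by Lemma \ref{l3.1}. \qed

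\medskip

For the Eguchi--Hanson metric, $c/a=\cosh\tau$ is greater than $1$ and tends to $1$ as $\tau\to0$. We now show that the perturbation pushes this ratio through $1$.

\begin{proposition}\label{p3.3}
For all small $\e>0$, the solution of Lemma \ref{l3.2} continues to an interval $(-\infty,\tau_*]$ such that, at $\tau_*$,
\begin{equation}\label{e3.7}
a=c,\qquad a'\ne c',\qquad a',b',c'>0 .
\end{equation}
\end{proposition}

\noindent{\bf Proof:} Put $s=-\log|\tau|$ and $(y_1,y_2,y_3)=(\log(|\tau|a^2),\log(|\tau|b^2),\log(|\tau|c^2))$. With a dot denoting $d/ds$, the system \eqref{e3.2} becomes autonomous:
$$\ddot y_1+\dot y_1=e^{2y_1}-1-(e^{y_2}-e^{y_3})^2,$$
and cyclically. For $\xi=(y,\dot y)\in{\mathbb R}^6$ this reads $\dot\xi=\Lambda\xi+G(\xi)$, where $G(\xi)=O(|\xi|^2)$ and $\Lambda$ is diagonalizable with eigenvalues $1$ and $-2$.

Let $\xi_\e$ be the solution corresponding to $g_\e$, and fix a value $s_0$ at which $z<\rho$. Constants below are independent of $\e$ and of $s\ge s_0$. By \eqref{e3.4}, $\xi_0=O(e^{-2s})$. Thus $DG(\xi_0)$ is integrable on $[s_0,\infty)$. By Gronwall's inequality, the fundamental matrix $U$ of the system linearized along $\xi_0$ satisfies $|U(s,\hat s)|\le Ce^{s-\hat s}$ for $s\ge\hat s\ge s_0$.

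As long as $\eta=\xi_\e-\xi_0$ has norm at most $1$, variation of constants gives
$$\eta(s)=U(s,s_0)\eta(s_0)+\int_{s_0}^sU(s,\hat s)\,O(|\eta(\hat s)|^2)\,d\hat s .$$
The first term is bounded by $C_1\e e^s$, and it equals $\e\,\partial_\e\xi_\e|_{\e=0}+O(\e^2e^s)$. If $|\eta(\hat s)|\le2C_1\e e^{\hat s}$ on $[s_0,s]$, then the integral is bounded by $C_2\e^2e^{2s}$. By continuity, there is therefore $\delta_0>0$ such that $\xi_\e$ exists as long as $\e e^s\le\delta_0$, and in this range
\begin{equation}\label{e3.8}
|\eta|\le2C_1\e e^s\le\tfrac12,\qquad \eta=\e\,\partial_\e\xi_\e|_{\e=0}+O(\e^2e^{2s}).
\end{equation}

Let $w_\e=y_3-y_1=\log(c^2/a^2)$. From \eqref{e3.6} and \eqref{e3.8},
$$w_\e=O(e^{-2s})-\e u_1+O(\e^2e^{2s}),$$
where $e^{-s}u_1\to\frac13$ as $s\to\infty$. Fix $\delta\in(0,\delta_0)$ and put $s_\e=\log(\delta/\e)$. Then
$$\limsup_{\e\to0}w_\e(s_\e)\le-\delta/3+C\delta^2,$$
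which is negative if $\delta$ is chosen small enough.

Next fix $s_1\ge s_0$ with $|\xi_0|<\frac12$ on $[s_1,\infty)$. Since $w_0(s_1)>0$, for small $\e$ we have $s_1<s_\e$ and $w_\e(s_1)>0>w_\e(s_\e)$. So $w_\e$ has a zero $s_*\in(s_1,s_\e)$, and $a=c$ at $\tau_*=-e^{-s_*}$. There $|\xi_\e|<1$, so the $s$-derivatives $1+\dot y_i$ of $\log a^2$, $\log b^2$, $\log c^2$ are positive.

Finally, the system is invariant under the interchange of $a$ and $c$. If $a'=c'$ at $\tau_*$, uniqueness would give $a\equiv c$, contrary to $w_\e(s_1)>0$. \qed

\medskip

It is claimed in \cite[Corollary 1.2]{An1} that a simply connected Einstein manifold whose boundary is a round sphere of constant mean curvature must be a ball in a space form. A counterexample can be found in the classical Taub--NUT--de Sitter family, cf.~\cite{PP}.

\begin{proposition}\label{p3.4}
The complement of an open ball in ${\mathbb{CP}}^2$ carries a smooth Einstein metric for which the boundary is a round unit $3$-sphere and $H$ is constant.
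\end{proposition}

\noindent{\bf Proof:} Let $P=r^2-1$, and consider on $(1,10)\times S^3$ the metric
$$g=F^{-1}dr^2+4F\s_1^2+P(\s_2^2+\s_3^2),\qquad F=F(r).$$
This has the form \eqref{e3.1} with $d/d\tau=2FP\,d/dr$, and \eqref{e3.2} reduces to
$$(rF)_r=1-2F/P-\lambda P,\qquad (PF_r)_r=4F/P-2\lambda P .$$
The second equation follows by differentiating the first. The first is solved by
$$F(r)=\frac{r}{P(r)}\int_r^{10}\frac{P(x)\,(\lambda P(x)-1)}{x^2}\,dx .$$
Take $\lambda=2/33$. The integrand changes sign once on $(1,10)$, from negative to positive, and its integral over $[1,10]$ is $315.9\,\lambda-8.1>0$. So $F>0$ on $(1,10)$ and $F\to\infty$ as $r\to1$. Since $F(10)=0$, there is $r_1\in(1,10)$ at which $4F=P$. The orbit $\{r=r_1\}$ is a round sphere, and its mean curvature is constant by homogeneity.

One has $F_r(10)=-\frac12$. In terms of $t=\int_r^{10}F^{-1/2}$, the function $r$ is therefore smooth and even, while $2\sqrt F$ is smooth and odd with derivative $\frac12$ at $t=0$. The form $\s_1$ has integral $4\pi$ over a Hopf circle. Hence $g$ extends smoothly when these circles are collapsed at $r=10$, and it is Einstein by Lemma \ref{l3.1}. The region $r_1\le r\le10$ is the disc bundle of the Hopf fibration, i.e.~${\mathbb{CP}}^2$ minus a ball. A rescaling gives the boundary radius $1$. \qed

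\section{The Mean Curvature and a Bochner Inequality}

We return to a general solution of \eqref{e1.1}. Let $R(h)$ denote the action of the curvature tensor on symmetric forms, normalized by $R(g)=Ric_g$.

\begin{proposition}\label{p4.1}
Let $X\in C^{m,\alpha}$ be a vector field on $M$ with $\nabla^*\nabla X=\lambda X$. Suppose $X$ is tangent to $\dm$, restricts to a Killing field of $\gamma$, and satisfies $X(H)=0$. If $H\ge0$, then $h=\cL_Xg$ and $f=\tr h$ satisfy
\begin{equation}\label{e4.1}
\int_M|\nabla h|^2+\int_{\dm}H|h|^2\le\int_M\big(4\langle R(h),h\rangle+2\lambda|h|^2-\lambda f^2\big).
\end{equation}
\end{proposition}

\noindent{\bf Proof:} The equation for $X$ is equivalent to the Bianchi gauge condition $\dv h=\frac12df$. Since $\cL_X(Ric_g-\lambda g)=0$, the form $h$ solves the linearized Einstein equations, cf.~\cite[1.174]{Be}. In this gauge they are
\begin{equation}\label{e4.2}
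\nabla^*\nabla h=2R(h),\qquad\text{and so}\qquad \nabla^*\nabla f=2\lambda f .
\end{equation}

At $\dm$ we have $h_{ij}=0$, and hence $h_{00}=f$. Let $\omega_i=h_{i0}$, a $1$-form on $\dm$, and let $\dv\omega$ be its divergence with respect to $\gamma$. Differentiating along $\dm$ gives
\begin{equation}\label{e4.3}
\nabla_ih_{ij}=H\omega_j+A_{jk}\omega_k,\qquad \nabla_ih_{i0}=\dv\omega+Hf,\qquad \nabla_ih_{00}=e_i(f)-2A_{ik}\omega_k .
\end{equation}
The trace of \eqref{e2.2} is
$$0=2X(H)=N(f)-\nabla_0h_{00}-2\nabla_ih_{i0}+Hf=N(f)-(\dv h)(N)-\dv\omega .$$
Together with the gauge condition and \eqref{e4.3}, this yields
\begin{equation}\label{e4.4}
N(f)=2\dv\omega,\qquad \nabla_0h_{00}=-Hf,\qquad \nabla_0h_{0j}=\tfrac12e_j(f)-H\omega_j-A_{jk}\omega_k .
\end{equation}

Set $T=\int_{\dm}\langle\omega,df\rangle=-\int_{\dm}f\dv\omega$. Pair the two equations in \eqref{e4.2} with $h$ and $f$ respectively, and integrate by parts. Using \eqref{e4.4} and $\langle\nabla_Nh,h\rangle=2\omega_j\nabla_0h_{0j}+f\nabla_0h_{00}$, we obtain
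\begin{align}
\int_M\big(|\nabla h|^2-2\langle R(h),h\rangle\big)&=T-\int_{\dm}\big(2H|\omega|^2+2A(\omega,\omega)+Hf^2\big),\label{e4.5}\\
\int_M\big(\tfrac12|df|^2-\lambda f^2\big)&=-T.\label{e4.6}
\end{align}

Next let $V_\kappa=h_{\mu\nu}\nabla_\mu h_{\kappa\nu}-h_{\kappa\nu}\nabla_\mu h_{\mu\nu}$ and $\Gamma=\nabla_\kappa h_{\mu\nu}\nabla_\mu h_{\kappa\nu}$. By the Ricci identity,
$$\dv V=\Gamma-|\dv h|^2+\lambda|h|^2-\langle R(h),h\rangle .$$
In $V_0$ the terms with $\mu=0$ cancel, leaving $V_0=\omega_i\nabla_ih_{00}-\omega_j\nabla_ih_{ij}-f\nabla_ih_{i0}$. The divergence theorem and \eqref{e4.3} then give
\begin{equation}\label{e4.7}
\int_M\big(\Gamma-\tfrac14|df|^2+\lambda|h|^2-\langle R(h),h\rangle\big)=2T-\int_{\dm}\big(H|\omega|^2+3A(\omega,\omega)+Hf^2\big).
\end{equation}

In the combination $3\cdot\eqref{e4.5}-\eqref{e4.6}-2\cdot\eqref{e4.7}$, the terms $T$, $|df|^2$ and $A(\omega,\omega)$ all cancel. What remains is
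$$\int_M\big(3|\nabla h|^2-2\Gamma\big)+\int_{\dm}H\big(4|\omega|^2+f^2\big)=\int_M\big(4\langle R(h),h\rangle+2\lambda|h|^2-\lambda f^2\big).$$
Since $\Gamma\le|\nabla h|^2$ on $M$ and $|h|^2=2|\omega|^2+f^2$ on $\dm$, this implies \eqref{e4.1}. \qed

\medskip

The left side of \eqref{e4.1} is bounded below by a standard comparison argument.

\begin{lemma}\label{l4.2}
Suppose $H\ge H_0$ for a constant $H_0>0$ with $H_0^2+n\lambda>0$. Then every $C^1$ tensor field $S$ on $M$ satisfies
\begin{equation}\label{e4.8}
\frac{H_0^2}{4}\int_M|S|^2\le\int_M|\nabla S|^2+\frac{H_0}{2}\int_{\dm}|S|^2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof:} Up to a null set, $M$ is the disjoint union of the inward normal geodesics from $\dm$, each followed up to its cut time. In these coordinates $dV_g=J\,dt\,dV_\gamma$, with $J=1$ at $t=0$. The function $\mu=-\partial_t\log J$ starts at $H$ and obeys the Riccati inequality $\partial_t\mu\ge\mu^2/n+\lambda$. Hence $\mu\ge H_0$, and
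$$\partial_t(|S|^2J)\le\big(2|S||\nabla S|-H_0|S|^2\big)J\le\Big(\frac{2}{H_0}|\nabla S|^2-\frac{H_0}{2}|S|^2\Big)J .$$
Integrate along each geodesic, discard the non-negative term at the cut time, and integrate over $\dm$. \qed

\section{Proof of the Main Results.}

\noindent{\bf Proof of Theorem \ref{t1.2}.} For $n=3$, let $M$ be the region $\{\tau\le\tau_*\}$ of Proposition \ref{p3.3}, with the zero section included and with the Ricci-flat metric $g_\e$. This is a closed disc bundle in $TS^2$. It is simply connected and its boundary $SO(3)$ is connected, so \eqref{e1.3} holds. By \eqref{e3.7},
$$\gamma=a^2(\s_1^2+\s_3^2)+b^2\s_2^2,\qquad A=(abc)^{-1}\big(aa'\s_1^2+bb'\s_2^2+cc'\s_3^2\big)>0,$$
and $H$ is a positive constant.

Let $X$ generate the rotation of each frame about its vector $e_2$. The flow of $X$ fixes $\s_2$ and rotates the pair $(\s_1,\s_3)$. It therefore preserves $\gamma$. It does not preserve $A$, because $aa'\ne cc'$. Thus $X$ is a Killing field of $\gamma$ which violates \eqref{e1.2}, and so it does not extend.

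For $n>3$, take the product of this example with a flat torus $T^{n-3}$. The product is Ricci-flat and satisfies \eqref{e1.3}. Its second fundamental form is the pullback of $A$, so again $\cL_XA\ne0$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{t1.3}.} For $n\le2$, \eqref{e1.1} implies that $g$ has constant curvature. If $n=1$, then $A=H\gamma$, so $X(H)=0$ gives $\cL_XA=0$. If $n=2$, then $A$ satisfies the Codazzi equation, and $\cL_XA=0$ by Lemma \ref{l2.3}. In either case $X$ extends by Proposition \ref{p2.2}, and the extension is unique by Lemma \ref{l2.1}. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{t1.4}.} Let $H_0=\min H$. If $c_n$ is small, \eqref{e1.4} implies $|\lambda|<H_0^2/(4n)$, so Lemma \ref{l4.2} applies. By \eqref{e4.8}, the operator $\nabla^*\nabla-\lambda$ is positive definite on vector fields vanishing at $\dm$. Its Dirichlet problem is therefore solvable. The Killing field $X$ of $\gamma$ is of class $C^{m,\alpha}$, so by Schauder theory it extends to a $C^{m,\alpha}$ solution of $\nabla^*\nabla X=\lambda X$ on $M$.

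Put $h=\cL_Xg$. The integrand on the right of \eqref{e4.1} is at most $C_n|Rm||h|^2$, with $C_n$ depending only on $n$. Combining \eqref{e4.8}, \eqref{e4.1} and \eqref{e1.4} gives
$$\frac{H_0^2}{4}\int_M|h|^2\le C_nc_nH_0^2\int_M|h|^2 .$$
If also $c_n<1/(4C_n)$, then $h=0$, so $X$ is a Killing field of $(M,g)$. Uniqueness follows from Lemma \ref{l2.1}. \qed

\begin{remark}\label{r5.1}
We indicate where the argument for $(*)$, in the corrected form given in \cite[\S6]{An1}, breaks down. Nothing above depends on this remark. For the conformally compact case see \cite{D}.

The argument uses the linearized Einstein operator $\hat L$ in divergence gauge. It acts on forms $h$ for which, at $\dm$, the divergence vanishes, the tangential part $h^T$ is pure trace, and one further scalar condition holds. This last condition depends on an auxiliary metric $\s$ on $\dm$. What is required is a complement $\widetilde Q$ to the image of $\hat L$, consisting of divergence-free forms $\widetilde q$ with $\int_{\dm}\widetilde q(N,X)=0$.

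Extend $X$ to $M$ so that $k=\cL_Xg$ is divergence-free. Integration by parts gives
$$\int_M\langle\widetilde q,k\rangle=2\int_{\dm}\widetilde q(N,X)=0 .$$
By Green's formula for $\hat L$, the integral $\int_M\langle\hat Lh,k\rangle$ is a constant multiple of $\int_{\dm}\langle\cL_X(A-H\gamma),h^T\rangle$. This vanishes too, because $h^T$ is pure trace and $X(H)=0$. So for every $\s$, the form $k$ is orthogonal both to $\widetilde Q$ and to the image of $\hat L$. The required complement can thus exist only if $k=0$, which is the conclusion to be proved.

In \cite{An1}, the space $\widetilde Q$ is tested against the kernel of the boundary value problem. For $\s\ne\gamma$ that problem need not be self-adjoint. Varying $\s$ can remove $k$ from the kernel, but $k$ remains in the cokernel.
\end{remark}

\end{document}
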